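\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Unbounded Chern numbers from two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Schreieder and Tasin which lists, in each dimension $n\geq 4$, the Chern numbers that take finitely many values on every diffeomorphism class of smooth complex projective varieties. Our examples are projective bundles over one fixed threefold, and they can be chosen to be toric.
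\end{abstract}

\maketitle

\section{Introduction}

A partition $\m=(m_1,\dots,m_p)$ of $n$ defines the Chern number $c_\m=c_{m_1}\cdots c_{m_p}$ of compact complex $n$-folds. Hirzebruch's problem on the topological invariance of Chern numbers of projective varieties was settled by Kotschick \cite{K08,K12}, who also raised a weaker question \cite{K08}. Call $c_\m$ \emph{bounded} if, for every closed smooth $2n$-manifold $M$, it takes only finitely many values on the smooth complex projective varieties diffeomorphic to $M$. Which Chern numbers are bounded?

For $n\geq 4$ the answer is due to Schreieder and Tasin \cite[Thm.\ 1]{ST}. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Schreieder--Tasin]\label{thm:main}
Let $\m$ be a partition of $n\geq 4$. Then $c_\m$ is bounded if and only if $\m=(n)$, or $\m=(n-1,1)$, or $n=4$ and $\m=(2,2)$.
\end{theorem}

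We call the partitions in this list \emph{exceptional}. That they give bounded Chern numbers was known before \cite{ST}, see \cite{LW} and \cite[Sec.\ 5]{K08}. The substance of the theorem is the converse.

The proof in \cite{ST} uses projective bundles over products $S_q\times C$, where $S_q$ runs through a sequence of Dolgachev surfaces and $C$ is a curve. The total spaces are shown to be diffeomorphic by combining the topology of Dolgachev surfaces, Wall's theorem on $h$-cobordisms of $4$-manifolds, and Smale's $h$-cobordism theorem. Their Chern numbers are controlled by a general formula for projective bundles, its evaluation in low degrees, and a combinatorial inequality.

From \cite{ST} we keep the form $\PP(\OO^{\oplus r}\oplus L)$ of the examples, over a product $B$ of a surface and a curve, and the idea that the growth should come from $c_1(B)c_1(L)^2$. Both steps of the proof are replaced.

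Firstly, we fix the surface and move the line bundle by a self-diffeomorphism. The surface is the blow-up of $\PP^1\times\PP^1$ in a point, and the diffeomorphism is a product of two reflections, each given by a formula in local coordinates. Neither Dolgachev surfaces nor $h$-cobordisms are needed. Such diffeomorphisms are classical and go back to Wall \cite{Wall}; we construct them in Section \ref{sec:surface}.

Secondly, we do not evaluate the Chern numbers. In Section \ref{sec:bundles} we choose variables in which the coefficient of $c_1(B)c_1(L)^2$ is a sum of nonnegative terms, so that it suffices to exhibit one monomial.

The examples of \cite{ST} dominate Dolgachev surfaces and so are not rational. A small variation of our construction gives the following refinement.

\begin{corollary}\label{cor:toric}
For each $n\geq 4$ there is a sequence of pairwise diffeomorphic smooth projective toric $n$-folds on which $c_\m$ tends to infinity for every nonexceptional partition $\m$ of $n$.
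\end{corollary}

\section{A rational surface}\label{sec:surface}

The following lemma is well known, cf.\ \cite{Wall,FM}.

\begin{lemma}\label{lem:reflection}
Let $\sigma:S\to T$ be the blow-up of a smooth projective surface in a point, and let $e\in H^2(S,\Z)$ be the class of the exceptional curve $E$. Then $S$ has an orientation-preserving diffeomorphism $\rho$ such that $\rho^*e=-e$ and $\rho^*$ is the identity on $e^\perp$.
\end{lemma}

\begin{proof}
Identify a neighbourhood of the point holomorphically with the ball $\{|z|<3\}\subset\C^2$, the point being the origin, and write $z=x+iy$ with $x,y\in\R^2$. Let $R_\alpha$ be the rotation of $\R^2$ through the angle $\alpha$, and let $\theta:[0,3)\to\R$ be a smooth function equal to $\pi$ on $[0,1]$ and to $0$ on $[2,3)$. Put
\[
\psi(x+iy):=x+iR_{\theta(|z|)}\,y .
\]
This map preserves $|z|$, so replacing $\theta$ by $-\theta$ gives its inverse. It extends by the identity to a diffeomorphism $\psi$ of $T$. The functions $s\theta$, $0\leq s\leq 1$, give an isotopy from the identity to $\psi$.

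Near the origin $\psi(z)=\bar z$, which lifts to the blow-up as $(z,[w])\mapsto(\bar z,[\bar w])$. Hence $\psi$ lifts to an orientation-preserving diffeomorphism $\rho$ of $S$. On $E\simeq\PP^1$ the lift is complex conjugation, which reverses the orientation of $E$, and so $\rho^*e=-e$. Finally, $\rho^*\sigma^*=\sigma^*\psi^*=\sigma^*$, and $e^\perp=\sigma^*H^2(T,\Z)$.
\end{proof}

From now on, $S$ is the blow-up of $\PP^1\times\PP^1$ in a point. The first projection $S\to\PP^1$ has one singular fibre, which consists of two $(-1)$-curves meeting transversally in one point. Let $e$ and $e'$ be their classes and put $f:=e+e'$. Then $f\cdot e=f\cdot e'=f^2=0$, and $c_1(S)\cdot e=c_1(S)\cdot e'=1$ by adjunction. The divisor classes
\[
\omega_q:=e+2qf,\qquad q=0,1,2,\dots,
\]
therefore satisfy
\begin{equation}\label{eq:omega}
\omega_q^2=-1\qquad\text{and}\qquad c_1(S)\cdot\omega_q=4q+1 .
\end{equation}

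\begin{lemma}\label{lem:phi}
There is an orientation-preserving diffeomorphism $\varphi$ of $S$ with $(\varphi^q)^*\omega_0=\omega_q$ for all $q\geq 0$.
\end{lemma}

\begin{proof}
Each of the two $(-1)$-curves can be blown down. Let $\rho$ and $\rho'$ be the diffeomorphisms which Lemma \ref{lem:reflection} attaches to $e$ and $e'$. Both fix $f$, and
\[
\rho'^*e=\rho'^*(f-e')=f+e'=2f-e .
\]
Hence $\varphi:=\rho'\circ\rho$ satisfies $\varphi^*f=f$ and $\varphi^*e=\rho^*(2f-e)=e+2f$.
\end{proof}

\section{Projective bundles over threefolds}\label{sec:bundles}

Fix $n\geq 4$ and put $r:=n-3$. Let $L$ be a holomorphic line bundle on a smooth projective threefold $B$, let $\ell:=c_1(L)$, and consider the bundle of lines
\[
\pi:X:=\PP(\OO_B^{\oplus r}\oplus L)\longrightarrow B .
\]
Its total space is a smooth projective $n$-fold. We omit pullbacks along projections from the notation.

\begin{proposition}\label{prop:chern}
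For every partition $\m$ of $n$,
\begin{equation}\label{eq:chern}
c_\m(X)=\int_B\left(P_0\,\ell^3+A_\m\, c_1(B)\,\ell^2+P_2\,\ell+P_3\right),
\end{equation}
where $A_\m\in\Z$ and $P_j\in H^{2j}(B,\Z)$ is a polynomial in the Chern classes of $B$. The integer $A_\m$ and the coefficients of the $P_j$ depend only on $\m$. If $\m$ is not exceptional, then $A_\m>0$.
\end{proposition}

\begin{proof}
Let $u:=c_1(\OO_X(1))$ and $v:=u+\ell$. The relative Euler sequence gives $c(T_{X/B})=(1+u)^r(1+v)$. As $T_{X/B}$ has rank $r$, we obtain
\begin{equation}\label{eq:total}
c(X)=c(B)(1+u)^r(1+v)\qquad\text{and}\qquad u^rv=0 .
\end{equation}
Integration along the fibres satisfies $\pi_*u^a=0$ for $a<r$ and $\pi_*u^r=1$. Since $u^{r+1}=-\ell u^r$, it follows that $\pi_*u^{r+i}=(-\ell)^i$ for $i\geq 0$. Expanding $v^b=(u+\ell)^b$, we see that $\pi_*(u^av^b)$ vanishes for $a+b<r$, and otherwise is $\ell^{a+b-r}$ times an integer which depends only on $a$, $b$ and $r$. For $a+b=r+2$ this expansion reads
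\begin{equation}\label{eq:push}
\pi_*(u^av^b)=\left(1-b+\binom b2\right)\ell^2=\frac{(b-1)(b-2)}{2}\,\ell^2 .
\end{equation}

Now use the first formula in (\ref{eq:total}) to expand $c_{m_1}(X)\cdots c_{m_p}(X)$ as a polynomial in $u$, $v$ and the $c_j(B)$, regarded as independent variables. The coefficients are nonnegative integers which depend only on $\m$. Let $N_b$ be the coefficient of $c_1(B)u^{r+2-b}v^b$. Applying $\pi_*$ term by term gives (\ref{eq:chern}), and (\ref{eq:push}) shows that
\[
A_\m=\sum_{b=0}^{r+2}\frac{(b-1)(b-2)}{2}\,N_b\ \geq\ N_0 ,
\]
because a product of two consecutive integers is nonnegative.

Suppose that $\m$ is not exceptional, and order it so that $m_1\geq\dots\geq m_p\geq 1$. Then $m_1\leq n-2=r+1$. Moreover $m_2\leq r$, since otherwise $m_1=m_2=n-2$, which forces $n=4$ and $\m=(2,2)$. Selecting the monomial $c_1(B)u^{m_1-1}$ from $c_{m_1}(X)$ and the monomial $u^{m_i}$ from each of the other factors, we find
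\[
N_0\geq\binom{r}{m_1-1}\binom{r}{m_2}\cdots\binom{r}{m_p}>0 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $S$ be the surface from Section \ref{sec:surface}, let $C$ be an elliptic curve, and let $t\in H^2(C,\Z)$ be the class of a point. On $B:=S\times C$, the divisor class $\ell_q:=\omega_q+t$ is the first Chern class of a holomorphic line bundle $L_q$. For $n\geq 4$ we put
\[
X_q:=\PP(\OO_B^{\oplus (n-3)}\oplus L_q).
\]

\begin{proposition}\label{prop:examples}
The smooth projective $n$-folds $X_q$ are pairwise orientation-preserving diffeomorphic, and for every partition $\m$ of $n$,
\[
c_\m(X_q)=c_\m(X_0)+8A_\m\, q .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:phi}, the diffeomorphism $\varphi^q\times\id_C$ of $B$ pulls $\ell_0$ back to $\ell_q$. A smooth complex line bundle is determined by its first Chern class, so $L_q$ is smoothly isomorphic to the pullback of $L_0$. Thus the smooth fibre bundle $X_q\to B$ is the pullback of $X_0\to B$ along an orientation-preserving diffeomorphism. This proves the first claim.

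Since $C$ has trivial tangent bundle, the Chern classes of $B$ are pulled back from $S$, and hence so is $P_2$. Using (\ref{eq:omega}), we get
\begin{align*}
\int_B\ell_q^3&=3\,\omega_q^2=-3,\\
\int_Bc_1(B)\,\ell_q^2&=2\,c_1(S)\cdot\omega_q=8q+2,\\
\int_BP_2\,\ell_q&=\int_SP_2 .
\end{align*}
So only the second term of (\ref{eq:chern}) depends on $q$, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\m$ is not exceptional, then $A_\m>0$ by Proposition \ref{prop:chern}, and so $c_\m$ is unbounded by Proposition \ref{prop:examples}.

For the exceptional partitions we recall the argument from \cite{K08}. Let $X$ be a smooth projective variety diffeomorphic to a given manifold $M$. Then $c_n(X)$ is the Euler number of $M$. Libgober and Wood \cite{LW} deduced from the Hirzebruch--Riemann--Roch theorem that every compact complex $n$-fold satisfies
\[
\sum_{i,j}(-1)^{i+j}\binom i2h^{i,j}=\frac{n(3n-5)}{24}\,c_n+\frac1{12}\,c_1c_{n-1}.
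\]
By the Hodge decomposition $0\leq h^{i,j}(X)\leq b_{i+j}(M)$, which leaves finitely many values for $c_1c_{n-1}(X)$. If $n=4$, then $M$ determines the Pontryagin number $p_2=c_2^2-2c_1c_3+2c_4$ up to sign, and so $c_2^2$ is bounded as well.
\end{proof}

\begin{remark}
For $n=4$ the examples can be checked directly. The class $w:=u+v$ satisfies $w^2=\ell_q^2$ and $\pi_*w=2$, and $c(X_q)=c(S)(1+w)$. Hence
\[
c_1^4(X_q)=8\int_Bc_1(S)\,\ell_q^2=64q+16,\qquad
c_1^2c_2(X_q)=2\int_Bc_1(S)\,\ell_q^2=16q+4 .
\]
\end{remark}

\section{An application to toric varieties}

Diffeomorphic toric varieties with different values of $c_1^n$ occur in the classification of toric Fano threefolds and fourfolds by Higashitani, Kurimoto and Masuda \cite{HKM}. To obtain infinitely many values, we replace the elliptic curve of Section \ref{sec:proof} by a line.

\begin{proof}[Proof of Corollary \ref{cor:toric}]
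Repeat the construction of $X_q$ with $C=\PP^1$ and $\ell_q=\omega_q+dt$, where $d$ is a fixed integer. The $X_q$ are pairwise diffeomorphic for the same reason as before. The point blown up in $\PP^1\times\PP^1$ may be taken to be fixed by the torus, so $B$ is toric. The projectivization of a sum of line bundles on a smooth toric variety is toric \cite[Sec.\ 7.3]{CLS}, and hence each $X_q$ is toric.

Now $c_1(B)=c_1(S)+2t$, and (\ref{eq:omega}) gives
\[
\int_B\ell_q^3=-3d\qquad\text{and}\qquad\int_Bc_1(B)\,\ell_q^2=2d(4q+1)-2 .
\]
As $\ell_q=\ell_0+2qf$, Proposition \ref{prop:chern} yields
\[
c_\m(X_q)=c_\m(X_0)+\left(8dA_\m+2\int_BP_2\,f\right)q .
\]
The last integral does not depend on $d$. For large $d$, the coefficient of $q$ is therefore positive for each of the finitely many nonexceptional partitions of $n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLS}
D.\ A.\ Cox, J.\ B.\ Little and H.\ K.\ Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124}, Amer.\ Math.\ Soc., 2011.

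\bibitem{FM}
R.\ Friedman and J.\ W.\ Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces.\ I}, J.\ Differential Geom.\ \textbf{27} (1988), 297--369.

\bibitem{HKM}
A.\ Higashitani, K.\ Kurimoto and M.\ Masuda, \emph{Cohomological rigidity for toric Fano manifolds of small dimensions or large Picard numbers}, arXiv:2005.13795.

\bibitem{K08}
D.\ Kotschick, \emph{Chern numbers and diffeomorphism types of projective varieties}, J.\ Topol.\ \textbf{1} (2008), 518--526.

\bibitem{K12}
D.\ Kotschick, \emph{Topologically invariant Chern numbers of projective varieties}, Adv.\ Math.\ \textbf{229} (2012), 1300--1312.

\bibitem{LW}
A.\ S.\ Libgober and J.\ W.\ Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J.\ Differential Geom.\ \textbf{32} (1990), 139--154.

\bibitem{ST}
S.\ Schreieder and L.\ Tasin, \emph{Algebraic structures with unbounded Chern numbers}, J.\ Topol.\ \textbf{9} (2016), 849--860; arXiv:1505.03086.

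\bibitem{Wall}
C.\ T.\ C.\ Wall, \emph{Diffeomorphisms of $4$-manifolds}, J.\ London Math.\ Soc.\ \textbf{39} (1964), 131--140.

\end{thebibliography}

\end{document}
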